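\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}
\newcommand\E{\operatorname{\mathbb E}}
\renewcommand\P{\operatorname{\mathbb P}}
\newcommand\R{\mathbb R}
\newcommand\cN{\mathcal N}
\newcommand\cV{\mathcal V}
\newcommand\eps{\varepsilon}
\newcommand\ind{\mathbf 1}

\title{Typical velocities and moments of a Maxwell gas under dominant shear}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35Q20, 82C40, 60J80}

\begin{document}

\begin{abstract}
There are two families of homoenergetic flows of Maxwell molecules in which collisions never cease but the shear becomes infinitely strong compared with them. For both, and for any bounded angular kernel, we find the growth of the typical velocity, of all moments and of the upper tail. In combined orthogonal shear, the logarithm of the typical speed is asymptotic to $4.311\ldots\,t\log t$, while the logarithm of the $p$-th moment is of order $t^{(2p+1)/(p+1)}$.
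\end{abstract}

\maketitle

\section{Introduction}

A homoenergetic flow is a solution of the Boltzmann equation in which the gas is deformed affinely and looks the same from every point that moves with it. Take a real $3\times3$ matrix $A$ with $\det(I+tA)>0$ for all $t\ge0$, and put
\[
L(t):=A(I+tA)^{-1},\qquad \rho(t):=1/\det(I+tA).
\]
The phase space density is $\rho(t)g_t(v-L(t)x)$, where $g_t$ is a probability distribution on $\R^3$. For Maxwell molecules, the Boltzmann equation becomes
\begin{equation}\label{boltz}
\partial_tg_t=\operatorname{div}_w\bigl(L(t)w\,g_t\bigr)+\rho(t)\bigl(Q^+(g_t)-g_t\bigr).
\end{equation}
Here $Q^+(g)$ is the law of $\frac12(w+w_*+|w-w_*|\sigma)$, where $w,w_*$ are independent with law $g$. The unit vector $\sigma$ has density $b(n\cdot\sigma)$, $n=(w-w_*)/|w-w_*|$, with respect to the uniform probability measure on the sphere. The unit of time is chosen so that the initial collision frequency is 1. We assume throughout that $b$ is bounded and that $g_0$ is not a point mass.

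These flows go back to Truesdell \cite{T} and Galkin \cite{G}, who used the fact that the moment equations can be solved one degree at a time; see also \cite{TM}. James, Nota and Vel\'azquez \cite[Theorem 3.1]{JNV1} showed that there are seven types of long-time behaviour of $L(t)$. In three of them $\int_0^\infty\rho<\infty$, so each particle collides finitely many times. In two others, simple shear and planar shear, $L/\rho$ is bounded. There, self-similar solutions are known to exist and to be stable under smallness assumptions \cite{JNV1,BNV,DL,Kepka}.

This paper treats the remaining two types, in which $\int_0^\infty\rho=\infty$ and $\|L\|/\rho\to\infty$. They can be described together by the following standing assumption:
\begin{equation}\label{ass}
\text{$A$ has rank 2 and eigenvalues $0,0,\eta$, with $\eta\ge0$.}
\end{equation}
The case $\eta=0$ is called \emph{combined orthogonal shear}, and the case $\eta>0$ \emph{simple shear with decaying planar dilatation/shear}. By \eqref{ass}, the matrix $B:=\eta A-A^2$ is non-zero and $AB=B^2=0$. Hence, in a suitable orthonormal basis, $Bw=-Kw_2e_1$ with $K>0$, and
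\begin{equation}\label{Lrho}
\rho(t)=\frac1{1+\eta t},\qquad L(t)=\rho(t)(A+tB).
\end{equation}
We measure time by the expected number of collisions $\tau:=\int_0^t\rho$. Then $t=T(\tau)$, where
\[
T(s):=\frac{e^{\eta s}-1}{\eta},\qquad\text{and we also put}\qquad h(u):=\frac{1-e^{-\eta u}}{\eta}.
\]
(If $\eta=0$, then $T(s)=s$ and $h(u)=u$.) Let $W(s)$ be a random vector with law $g_{T(s)}$.

Flows in which the deformation dominates the collisions were studied formally in \cite{JNV2}; see also \cite{NV} for recent work on strong shear. For combined orthogonal shear of Maxwell molecules, a WKB analysis of the second moments in \cite{JNV2} gives an energy growing like $\exp(Ct^{5/3})$, and the description of the velocity distribution is left open. To our knowledge, even the size of a typical velocity has not been found under \eqref{ass}.

Our aim is to determine the typical velocity, the moments and the upper tail. The plan is borrowed from the work of Janson and Pouyanne \cite{JP} on P\'olya urns. They take the limit in distribution from a branching process in continuous time. They bound the moments separately, using that the generator is triangular on polynomials \cite{P}, and they join the two parts by uniform integrability. The same division of labour is possible for \eqref{boltz}. It yields moment convergence for $\log(1+|W|)$, and it shows that the moments of $|W|$ itself are far larger than its typical value.

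To state the results, let $u$ be exponential with mean 1, and let $\sigma$ be an independent unit vector with density $b(e_2\cdot\sigma)$. Put
\begin{equation}\label{mark}
a:=|\sigma_1|/2,\qquad \zeta:=\log\bigl(Ka\,h(u)\bigr).
\end{equation}
For large $\ell$ there is a unique number $\gamma(\ell)$ such that
\begin{equation}\label{gamma}
\min_{p>0}\,2\E e^{p(\ell+\zeta-\gamma(\ell)u)}=1,
\end{equation}
see Lemma~\ref{Lgamma}. It satisfies $\gamma(\ell)\sim c_*\ell$, where $c_*=4.311\ldots$ is the root of $c\log(2e/c)=1$ with $c>2$. For a fixed large $s_*$, define
\[
m(\tau):=\int_{s_*}^\tau\gamma\bigl(\log T(s)\bigr)\,ds.
\]
For $p>0$, let $q:=p/(p+1)$ and
\[
\kappa_p:=\bigl(2\,\Gamma(p+1)K^p\E a^p\bigr)^{1/(p+1)},\qquad
\Lambda_p(\tau):=\kappa_p\int_0^\tau T(s)^q\,ds .
\]
In what follows, $t=T(\tau)\to\infty$, and $\gamma_{\mathrm E}$ is Euler's constant.

\begin{theorem}\label{Ttyp}
Let $g_0$ have a finite moment of some positive order. With probability tending to $1$,
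\begin{equation}\label{typ}
\bigl|\log|W(\tau)|-m(\tau)\bigr|\le\tau^{5/6}\log t,
\end{equation}
and thus
\[
\log|W(\tau)|=
\begin{cases}
c_*t\bigl(\log(Kt/c_*)+\E\log a-\gamma_{\mathrm E}-1\bigr)+O(t/\log t),&\eta=0,\\[2pt]
\dfrac{c_*}{2\eta}(\log t)^2+O\bigl((\log t)^{11/6}\bigr),&\eta>0.
\end{cases}
\]
Moreover, every moment of $\log(1+|W(\tau)|)/m(\tau)$ converges to $1$.
\end{theorem}

\begin{theorem}\label{Tmom}
Let $p>0$, and let $g_0$ have a finite moment of order $p$. Then
\[
\log\E|W(\tau)|^p\sim\Lambda_p(\tau)\sim
\begin{cases}
\kappa_p\,t^{1+q}/(1+q),&\eta=0,\\
\kappa_p\,t^{q}/(\eta q),&\eta>0.
\end{cases}
\]
\end{theorem}

\begin{theorem}\label{Ttail}
Under the assumptions of Theorem~\ref{Tmom}, let $y=y(\tau)$ lie between two positive multiples of $\Lambda_p(\tau)$. Then
\[
\log\P\bigl(|W(\tau)|>e^y\bigr)\sim-py .
\]
\end{theorem}

\begin{corollary}\label{Cself}
Under the assumptions of Theorem~\ref{Ttyp}, let $r_\alpha(\tau)$ be the $\alpha$-quantile of $|W(\tau)|$. Then
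\[
\limsup_{\tau\to\infty}\frac{\log\bigl(r_{1/2}(\tau)/r_{1/6}(\tau)\bigr)}{\log t}\ge c_*-1 .
\]
In particular, the flow is not asymptotically self-similar: there are no numbers $r(\tau)>0$ such that $W(\tau)/r(\tau)$ converges in distribution to a law without an atom at $0$.
\end{corollary}

\begin{remark}
The case $p=2$, $\eta=0$ of Theorem~\ref{Tmom} is the growth found in \cite{JNV2}. Since $m=o(\Lambda_p)$ for every $p>0$, the temperature does not describe the bulk of the gas, and neither does any other moment. By Theorem~\ref{Ttail}, the tail looks like a power law whose exponent increases from $0$ to $\infty$ with the speed, provided $g_0$ has all moments.
\end{remark}

\begin{remark}
When $\eta=0$, the error in \eqref{typ} is smaller than $t/\log^jt$ for every $j$. The function $\gamma(\ell)/\ell$ is a convergent power series in $1/\ell$, so \eqref{typ} gives the expansion of $\log|W|$ to all orders in $1/\log t$. No term of this expansion depends on $g_0$.
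\end{remark}

\begin{remark}
The exponent $q$ has an algebraic explanation, which is not needed in the proofs. On homogeneous polynomials of integer degree $p$, the shear acts as $T$ times the nilpotent operator $Kw_2\,\partial/\partial w_1$. Its longest Jordan chain, from $w_1^p$ to $w_2^p$, has length $p+1$. A bounded perturbation that closes such a chain creates eigenvalues of order $T^{p/(p+1)}$. Thus the index of nilpotence, which governs the logarithmic factors in \cite{JP}, here governs the main term.
\end{remark}

\begin{remark}
For the self-similar flows in \cite{JNV1}, entropy and energy are related as in equilibrium, up to a constant. This fails under \eqref{ass}. Suppose that $g_0$ has a density and finite energy. Gibbs' inequality against densities proportional to $(1+|w|)^{-3-\delta}$, together with Theorem~\ref{Ttyp}, gives $-\int g_t\log g_t\le(3+o(1))m(\tau)$. A Maxwellian with the same energy has entropy $(\frac32+o(1))\Lambda_2(\tau)$.
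\end{remark}

\begin{remark}
Several tools below are known. Tree representations for Maxwell molecules go back to Wild \cite{Wild} and McKean \cite{McK}. We use one in Bobylev's Fourier variables \cite{Bob}, as do Dolera and Regazzini \cite{DR} for $A=0$; see \cite{BL} for its use in self-similar asymptotics. Equation \eqref{gamma} is the usual formula for the speed of a branching random walk \cite{Big}. The truncated second moment method that we use is standard for such walks; see \cite{Mallein} for the time-inhomogeneous case. The number $c_*$ is the height constant of random binary search trees \cite{Dev}. It appears for a similar reason in the clock model for the largest Lyapunov exponent of a dilute gas \cite{ZBD}.
\end{remark}

\begin{problem}
We obtain no limit law for the fluctuations of $\log|W|$, and we do not expect the exponent $5/6$ to be optimal. Is there a centring after which $\log|W|/\log t$ converges in distribution? What replaces Theorem~\ref{Ttyp} when $b$ is not integrable?
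\end{problem}

\section{Preliminaries}

From now on, ``time'' refers to the collision clock, and $\ell(s):=\log T(s)$. Note that $T(s)\ge s$ and $h(u)\le u$. The letters $C$ and $c$ denote positive constants that may depend on $A$, $b$, $g_0$ and on parameters that have been fixed, but not on $\tau$. We write $M_p(s):=\E|W(s)|^p$.

Between collisions, a velocity is carried from time $s-u$ to time $s$ by the matrix $(I+T(s)A)^{-1}(I+T(s-u)A)$. By \eqref{Lrho}, this equals
\[
\Phi(s,u):=I-h(u)\bigl(A+T(s)B\bigr).
\]
Its inverse is $I+(T(s)-T(s-u))L(T(s-u))$. Consequently,
\begin{equation}\label{flow}
\|\Phi(s,1)\|\le CT(s),\qquad\|\Phi(s,s-1)^{-1}\|\le CT(s)\qquad(s\ge1).
\end{equation}
Write $G_s:=g_{T(s)}$, and let $\#$ denote push-forward. We understand \eqref{boltz} in the mild sense: for $0\le s'\le s$,
\begin{equation}\label{mild}
G_s=e^{-(s-s')}\Phi(s,s-s')_\#G_{s'}+\int_0^{s-s'}e^{-u}\,\Phi(s,u)_\#Q^+(G_{s-u})\,du .
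\end{equation}
Iteration gives a unique solution among probability measures for each $g_0$; compare \cite[Section 4]{JNV1}.

We next define a branching process in which time runs \emph{downwards}. Each individual has two children, and the individuals have independent \emph{marks} $(u,\sigma)$, distributed as in \eqref{mark}. An individual born at time $s$ with \emph{wave vector} $k$ lives until time $s-u$. At age $x$ it carries the vector $\Phi(s,x)^{\mathsf T}k$. Let $k':=\Phi(s,u)^{\mathsf T}k$ be its vector at death. Its children are born with the vectors
\begin{equation}\label{split}
k^\pm:=\tfrac12|k'|\,R(e_2\pm\sigma)=\tfrac12\bigl(k'\pm|k'|R\sigma\bigr),
\end{equation}
where $R$ is an orthogonal matrix with $Re_2=k'/|k'|$.

The law of the process does not depend on the choice of $R$. We choose the sign $\iota$ with $\iota k_2'\ge0$ (say $\iota=1$ if $k_2'=0$), and let $\iota R$ be the shortest rotation taking $e_2$ to $\iota k'/|k'|$. With $k'_\perp:=k'-k'_2e_2$, this gives
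\begin{equation}\label{R}
\|R-\iota I\|\le2|k'_\perp|/|k'| .
\end{equation}

Start with one individual born at time $s$ with vector $k$. Let $\cN(s,s')$ be the set of individuals alive at time $s'\le s$, and let $k^v$, $v\in\cN(s,s')$, be their vectors at that time. The number of such individuals has mean $e^{s-s'}$. Since lifetimes are exponential, the process restarts independently from each of them.

\begin{proposition}\label{Prep}
Let $W^v$ be independent copies of $W(s')$, independent of the branching process. Then $k\cdot W(s)$ has the same law as $\sum_{v\in\cN(s,s')}k^v\cdot W^v$.
\end{proposition}

\begin{proof}
Let $\varphi_s$ be the characteristic function of $W(s)$. Bobylev's formula \cite{Bob} says that the characteristic function of $Q^+(G_s)$ at $k'$ is $\E[\varphi_s(k^+)\varphi_s(k^-)]$, with $k^\pm$ as in \eqref{split}. Thus \eqref{mild} becomes an integral equation for $\varphi_s$, $s\ge s'$. Conditioning on the mark of the first individual shows that $\E\prod_v\varphi_{s'}(k^v)$ solves the same equation. Two solutions bounded by 1 coincide, by Gronwall's lemma. Finally, multiplying $k$ by a real number multiplies all $k^v$ by that number, in law.
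\end{proof}

For a real random variable $X$, put $\mathcal Q(X,r):=\sup_x\P(|X-x|\le r)$. The Kolmogorov--Rogozin inequality \cite{Esseen} states that, for independent $X_i$ and an absolute constant $C$,
\begin{equation}\label{KR}
\mathcal Q\Bigl(\sum_iX_i,r\Bigr)\le C\Bigl(\sum_i\bigl(1-\mathcal Q(X_i,r)\bigr)\Bigr)^{-1/2}.
\end{equation}

\begin{lemma}\label{Lspread}
There is $\delta_0>0$ such that $\mathcal Q(k\cdot W(1),\delta_0|k|)\le1-\delta_0$ for all $k\ne0$.
\end{lemma}

\begin{proof}
By the first term in \eqref{mild}, no $G_s$ is a point mass. Given $w\ne w_*$, the velocity after a collision has a density on a sphere. Hence $Q^+(G_s)$ gives mass less than 1 to every affine plane. By \eqref{mild}, so does $G_1$. If the lemma failed, there would be slabs with widths tending to 0 and $G_1$-masses tending to 1. A subsequence would converge to a plane of mass 1, a contradiction.
\end{proof}

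\section{Proofs}

\subsection{Lines of descent}

We first compare the wave vectors with a product of scalar factors. For an individual born at time $s$, let $H:=Kh(u)T(s)$, so that $aH=e^{\ell(s)+\zeta}$. Let $C_0:=3\max(1,\|A\|)$. For $0<\eps\le1$, define
\[
N_\eps(k):=|k_1|+\eps|k|,\qquad Y_{s,\eps}:=(a+\eps)H+2C_0(1+u)/\eps .
\]
We say that $k$ lies in the \emph{$\eps$-cone} if $|k_1|\ge\eps|k|$.

\begin{lemma}\label{Lstep}
Consider an individual born at time $s$ with vector $k$.
\begin{enumerate}
\item[(i)] $N_\eps(k^\pm)\le Y_{s,\eps}N_\eps(k)$.
\item[(ii)] Suppose that $k$ lies in the $\eps$-cone, that $a\ge2\eps$, and that $C_0(1+u)\le\delta\eps aH$ with $\delta\le1/3$. Then $k^\pm$ lie in the $\eps$-cone, and $|k^\pm_1|\ge(1-\delta)aH|k_1|$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $k'=Hk_1e_2+r$ with $r:=k-h(u)A^{\mathsf T}k$. Thus both $|k'_\perp|$ and $\bigl||k'|-H|k_1|\bigr|$ are at most $|r|\le\frac13C_0(1+u)|k|$. By \eqref{split} and \eqref{R}, $\bigl||k_1^\pm|-a|k'|\bigr|\le2|k'_\perp|$ and $|k^\pm|\le|k'|$. Therefore
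\[
\bigl||k_1^\pm|-aH|k_1|\bigr|\le C_0(1+u)|k|,\qquad|k^\pm|\le H|k_1|+C_0(1+u)|k| .
\]
This gives (i). In (ii), $C_0(1+u)|k|\le\delta aH|k_1|$. This gives the lower bound on $|k_1^\pm|$, and also $|k_1^\pm|/|k^\pm|\ge a(1-\delta)/(1+\delta)\ge\eps$.
\end{proof}

\begin{lemma}\label{Lfirst}
Let $p>0$ and $\lambda\ge0$, and suppose that $\theta:=2\E[Y_{s,\eps}^pe^{-\lambda u}]<1$. Then, for $0\le s'\le s''\le s$,
\[
\E\sum_{v\in\cN(s'',s')}|k^v|^p\le\frac{C_p\,(T(s)+1/\eps)^p}{1-\theta}\,e^{\lambda(s''-s')}|k|^p,
\]
where $C_p$ does not depend on $s,\eps,\lambda$ and is bounded for bounded $p$.
\end{lemma}

\begin{proof}
Consider an individual of generation $n$. Let $u_i$ and $Y_i$ be the values of $u$ and $Y_{s,\eps}$ for the marks of its $n$ ancestors. Since $T$ is increasing, Lemma~\ref{Lstep}(i) shows that it is born with a vector whose $N_\eps$-norm is at most $2|k|\prod Y_i$.

It reaches age $x$ with probability $e^{-x}$. The length of its vector is then at most $C(1+x)(T(s)+1/\eps)$ times this norm. Hence generation $n$ contributes at most
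\[
C_p(T(s)+1/\eps)^p|k|^p\,2^n\E\Bigl[\prod Y_i^p;\ \sum u_i\le s''-s'\Bigr].
\]
The last two factors together are at most $\theta^ne^{\lambda(s''-s')}$. Now sum over $n$.
\end{proof}

\begin{lemma}\label{Lgamma}
For large $\ell$, \eqref{gamma} has a unique solution $\gamma(\ell)$. Let $p(\ell)$ be the minimizer. Then $\gamma(\ell)/\ell$ and $\ell p(\ell)$ are analytic functions of $1/\ell$ at $0$, with values $c_*$ and $x_*:=1-1/c_*$ there. Furthermore,
\begin{equation}\label{gexp}
\gamma(\ell)=c_*\ell+c_*\E^*\zeta+O(1/\ell),
\end{equation}
where under $\E^*$ the variable $u$ is exponential with mean $1/c_*$.
\end{lemma}

\begin{proof}
Since $a$ has a bounded density, $\zeta$ has exponential moments near 0. Thus
\[
F(x,\beta,y):=x+\log\bigl(2\E e^{xy\zeta-x\beta u}\bigr)
\]
is analytic near $(x_*,c_*,0)$, and $F(x,\beta,0)=x+\log2-\log(1+x\beta)$. At that point, $1+x_*c_*=c_*=2e^{x_*}$. Hence
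\[
F=F_x=0,\qquad F_\beta=-x_*/c_*,\qquad F_{xx}=1,\qquad F_y=x_*\E^*\zeta.
\]
The implicit function theorem gives analytic solutions $x(y),\beta(y)$ of $F=F_x=0$, with $\beta'(0)=-F_y/F_\beta=c_*\E^*\zeta$.

Put $p(\ell):=x(1/\ell)/\ell$ and $\gamma(\ell):=\ell\beta(1/\ell)$. The expectation in \eqref{gamma} is convex in $p$, so its critical point is its minimum. It is strictly decreasing in $\gamma$, which gives uniqueness.
\end{proof}

Write $p_s:=p(\ell(s))$, $\gamma_s:=\gamma(\ell(s))$ and
\[
\xi_s:=p_s\bigl(\ell(s)+\zeta-\gamma_su\bigr).
\]
By Lemma~\ref{Lgamma}, we may choose $s_*$ so that, for $s\ge s_*$, $p_s$ is decreasing, $\gamma_s$ is increasing, and
\[
\tfrac12\le p_s\ell(s)\le1,\qquad p_s\le\min(1,1/K),\qquad 1\le p_s\gamma_s\le4.
\]
Since $\zeta\le Ku$, we then have
\begin{equation}\label{xi}
\xi_s\le1,\qquad2\E e^{\xi_s}=1,\qquad\E\xi_se^{\xi_s}=0 .
\end{equation}
In particular, $e^{\xi_s}$, $|\xi_s|e^{\xi_s}$ and $\xi_s^2e^{\xi_s}$ are bounded by absolute constants.

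In Proposition~\ref{Pmany} and Lemma~\ref{Lsmall} we take $\tau$ large and set
\[
\eps:=\tau^{-1/5},\qquad s_0:=\tau^{4/5}.
\]
We call a mark \emph{good} if $a\ge2\eps$ and $\eps\le u\le\log\tau$. A mark is bad with probability $O(\eps)$. For a good mark and a birth time $s\ge s_0$, we have $aH\ge K\eps^2s_0=K\eps^{-2}$. Hence
\begin{equation}\label{good}
C_0(1+u)\le\delta\eps aH\qquad\text{with}\qquad\delta:=C\eps\log\tau,
\end{equation}
so that Lemma~\ref{Lstep}(ii) applies.

\begin{proposition}\label{Pmany}
Start the process at time $\tau$ with $k=e_1$. With probability tending to $1$, at least $\tau$ individuals $v\in\cN(\tau,1)$ satisfy
\begin{equation}\label{big}
\log|k^v|\ge m(\tau)-C\tau^{4/5}(\log\tau)\,\ell(\tau).
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1: a change of measure.}
Fix an individual $v_0$ born at a time $s^0\in(s_0,\tau]$. Consider lines of descent $v_0,\dots,v_n$, with birth times $s^0>\dots>s^n$. Call $v_n$ \emph{terminal} if $s^n\le s_0<s^{n-1}$ and $v_0,\dots,v_{n-1}$ have good marks. Then $s^n>1$ and $n\le\tau/\eps$. Let $S_j:=\sum_{i<j}\xi_{s^i}$, where the $i$-th term is evaluated at the mark of $v_i$.

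By \eqref{xi}, $z_s:=2\E[e^{\xi_s};\text{good}]$ lies in $[1-C\eps,1]$. Let $\widetilde\P$ be the law of a single line, stopped in the same way, in which an individual born at time $s$ has a mark with law $2z_s^{-1}e^{\xi_s}\ind_{\text{good}}\,d\P$. For every function $F\ge0$ of the marks of $v_0,\dots,v_{n-1}$,
\begin{equation}\label{m21}
\E\sum_{v_n\text{ terminal}}e^{S_n}F=\widetilde\E\Bigl[F\prod_{i<n}z_{s^i}\Bigr].
\end{equation}
In particular, the expected total weight $\sum e^{S_n}$ is at most 1.

Under $\widetilde\P$, and given the past, an increment of $S$ has mean $O(\eps)$ and second moment $O(1)$, by \eqref{xi}. A lifetime has mean at least $c$, because the new law has a bounded density with respect to $\P$. The lifetimes sum to at most $\tau$, so optional stopping gives $\widetilde\E n\le C\tau$. By Markov's and Doob's inequalities, there is a constant $C_1$ such that
\begin{equation}\label{tube}
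n\le C_1\tau,\qquad\max_{j\le n}|S_j|\le D:=C_1\tau^{4/5}
\end{equation}
holds with $\widetilde\P$-probability at least $1/2$.

\emph{Step 2: a second moment.}
Call a terminal individual \emph{successful} if \eqref{tube} holds and it is still alive at time 1. Let $X$ be the sum of $e^{S_n}$ over the successful individuals. By \eqref{m21},
\[
\E X\ge\tfrac12(1-C\eps)^{C_1\tau}e^{-s_0}\ge\exp(-C\tau^{4/5}).
\]

The diagonal terms of $X^2$ have total expectation at most $e^D$. Group the other terms by the last common ancestor $v_j$, which must satisfy $j<C_1\tau$ and $S_{j+1}\le D$. Given the marks of $v_0,\dots,v_j$, the subtrees of its two children are independent, and each has expected terminal weight at most $e^{S_{j+1}}$. For each $j$, the expected sum of $e^{S_{j+1}}$ over all such $v_j$ is at most 1, by \eqref{xi}.

Thus $\E X^2\le C\tau e^D$, and the Cauchy--Schwarz inequality gives
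\begin{equation}\label{succ}
\P(X>0)\ge\exp(-C_2\tau^{4/5}).
\end{equation}

\emph{Step 3: the size of a successful individual.}
Suppose that $v_0$ is born in the $\eps$-cone, with first coordinate of modulus at least 1. Let $v_n$ be successful, and let $u_i$ be the lifetime of $v_i$. By Lemma~\ref{Lstep}(ii), the logarithm of the length of the vector of $v_n$ at birth is at least
\[
\sum_{i<n}\frac{S_{i+1}-S_i}{p_{s^i}}+\sum_{i<n}\gamma_{s^i}u_i+n\log(1-\delta).
\]
The numbers $1/p_{s^i}$ are positive and decreasing in $i$. Summation by parts therefore bounds the first sum from below by $-D/p_{s^0}\ge-2D\ell(\tau)$. The second sum is at least $\int_{s_0}^{s^0}\gamma_s\,ds$, since $\gamma_s$ is increasing. The last term is $O(\tau^{4/5}\log\tau)$.

By \eqref{flow}, at most $\ell(\tau)+C$ is lost between the birth of $v_n$ and time 1. Since $\gamma_s=O(\ell(\tau))$ for $s\le\tau$, we obtain \eqref{big} whenever $s^0\ge\tau-O(\tau^{4/5}\log\tau)$.

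\emph{Step 4: many trials.}
Return to the root $e_1$, born at time $\tau$. The individuals all of whose ancestors have good marks form a Galton--Watson tree. Its offspring mean $\mu$ tends to 2, and its offspring variance $\omega$ tends to 0. The size of any generation, divided by its mean, has variance at most $\omega/(\mu^2-\mu)\to0$. Hence generation $n_0:=\lceil3(C_2+1)\tau^{4/5}\rceil$ has at least $(3/2)^{n_0}\ge\exp((C_2+1)\tau^{4/5})$ members, with probability tending to 1.

These members are born at times at least $\tau-n_0\log\tau$. By Lemma~\ref{Lstep}(ii), they lie in the $\eps$-cone and have first coordinates of modulus at least 1. Given the earlier marks, their subtrees are independent, and \eqref{succ} applies to each. Chebyshev's inequality shows that at least $\tau$ of these subtrees contain a successful individual, with probability tending to 1.
\end{proof}

\subsection{Moments}

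The next lemma is the triangular structure of the moment equations, in a form that is valid for real orders.

\begin{lemma}\label{Ltri}
If $0<p\le1$ and $s'\le s$, then
\begin{equation}\label{tri1}
\E|k\cdot W(s)|^p\le M_p(s')\,\E\sum_{\cN(s,s')}|k^v|^p .
\end{equation}
If $p>1$, then
\begin{equation}\label{tri2}
\begin{split}
\E|k\cdot W(s)|^p\le{}&M_p(0)\,\E\sum_{\cN(s,0)}|k^v|^p\\
&+C\int_0^sM_{p-1}(x)M_1(x)\,\E\sum_{\cN(s,x)}|k^v|^p\,dx .
\end{split}
\end{equation}
\end{lemma}

\begin{proof}
The first bound follows from Proposition~\ref{Prep} and the subadditivity of $|\cdot|^p$.

For the second, take $s'=0$ in Proposition~\ref{Prep}. At each of the finitely many splits, let $X_\pm$ be the partial sums over the two subtrees, and use
\[
|X_++X_-|^p\le|X_+|^p+|X_-|^p+C\bigl(|X_+|^{p-1}|X_-|+|X_+||X_-|^{p-1}\bigr).
\]
Given a split at time $x$ with vectors $k'$ and $k^\pm$, the variables $X_\pm$ are independent and distributed as $k^\pm\cdot W(x)$. The last term thus has conditional mean at most $C|k'|^pM_{p-1}(x)M_1(x)$. Since each living individual splits at rate 1, \eqref{tri2} follows.
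\end{proof}

We now estimate the diagonal part of this system for a fixed order $p$. From the definition of $\Lambda_p$,
\begin{equation}\label{orders}
\tau\ell(\tau)=o(\Lambda_p(\tau)),\qquad\Lambda_{p'}(\tau)=o(\Lambda_p(\tau))\quad(0<p'<p).
\end{equation}

\begin{lemma}\label{Ltop}
Fix $p>0$. Uniformly in $0\le s'\le s\le\tau$ and $|k|=1$,
\begin{equation}\label{top1}
\E\sum_{\cN(s,s')}|k^v|^p\le\exp\bigl((1+o(1))\Lambda_p(\tau)\bigr).
\end{equation}
Conversely, for $k=e_1$,
\begin{equation}\label{top2}
\E\max_{\cN(\tau,1)}|k^v|^p\ge\exp\bigl((1-o(1))\Lambda_p(\tau)\bigr).
\end{equation}
\end{lemma}

\begin{proof}
In this proof, $\delta\in(0,1/3)$ and $\eps$ are fixed constants.

\emph{Upper bound.}
Let $\lambda_s:=(1+\delta)\kappa_pT(s)^q$. Both $\lambda_s$ and $T(s)/\lambda_s$ tend to infinity with $s$. Substituting $u=x/\lambda_s$ and using dominated convergence, we get
\begin{equation}\label{laplace}
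2\E\bigl[Y_{s,\eps}^pe^{-\lambda_su}\bigr]\sim\frac{2\,\Gamma(p+1)(KT(s))^p\E(a+\eps)^p}{\lambda_s^{p+1}}
=\frac{\E(a+\eps)^p}{(1+\delta)^{p+1}\E a^p}.
\end{equation}
Choose $\eps$ so that the last quotient is less than 1. Then Lemma~\ref{Lfirst} applies for all $s$ above some constant $s_1$, with $\theta$ bounded away from 1.

Cut $[s',s]$ at the points $\tau-j\delta$ that exceed $s_1$, and apply that lemma on each piece. The prefactors multiply to $\exp(O(\tau\ell(\tau)))$, which is negligible by \eqref{orders}. The exponents add up to at most $(1+\delta)\Lambda_p(\tau+\delta)+C$. Since $\Lambda_p(\tau+\delta)/\Lambda_p(\tau)\to e^{q\eta\delta}$ and $\delta$ is arbitrary, \eqref{top1} follows.

\emph{Lower bound.}
Now let $\lambda_s:=(1-\delta)\kappa_pT(s)^q$. Call the mark of an individual born at time $s$ \emph{admissible} if $a\ge2\eps$ and $\eps\le\lambda_su\le1/\eps$. By the substitution used in \eqref{laplace}, the quantity
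\begin{equation}\label{sub}
2\E\bigl[\bigl((1-\delta)aH\bigr)^pe^{-\lambda_su};\text{ admissible}\bigr]
\end{equation}
has a limit as $s\to\infty$, and this limit tends to $1/(1-\delta)$ as $\eps\to0$. Fix $\eps$, and then $s_1\ge3$, so that \eqref{sub} is at least 1 for $s\ge s_1$. For admissible marks, $aH\ge cT(s)^{1-q}$. After increasing $s_1$, we may therefore assume that such marks have $u\le1$ and satisfy the conditions in Lemma~\ref{Lstep}(ii).

Let $\cV$ be the set of individuals born at or below time $s_1$ whose ancestors were all born above $s_1$ and have admissible marks. Their generations are at most $n_1:=\tau\lambda_\tau/\eps$. Give each of them as weight the product of $((1-\delta)aH)^pe^{-\lambda_su}$ over its ancestors. By \eqref{sub} and backward induction over the generations, the expected total weight is at least 1.

Along each such line, the terms $\lambda_su$ add up to at least $\int_{s_1}^\tau\lambda_s\,ds$. By Lemma~\ref{Lstep}(ii), the $p$-th powers of the lengths of the birth vectors in $\cV$ therefore have expected sum at least $\exp\int_{s_1}^\tau\lambda_s\,ds$. Each member of $\cV$ survives until time 1 with probability at least $e^{-s_1}$. By \eqref{flow}, its vector then shrinks by at most a constant factor.

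Let $N:=|\cN(\tau,1)|$. Given the marks of a surviving $v\in\cV$ and of its ancestors, $N$ has mean at most $1+n_1e^\tau$. Jensen's inequality for $1/N$ gives
\[
\E\max_{\cN(\tau,1)}|k^v|^p\ge\E\sum_{v\in\cV\cap\cN(\tau,1)}\frac{|k^v|^p}{N}\ge\frac{c\,e^{(1-\delta)\Lambda_p(\tau)}}{1+n_1e^\tau}.
\]
The denominator is negligible by \eqref{orders}, and $\delta$ is arbitrary.
\end{proof}

To bound the typical velocity, we let the order of the moment decrease to 0 with time.

\begin{lemma}\label{Lsmall}
If $g_0$ has a finite moment of some positive order, then for large $\tau$,
\[
p_\tau^{-1}\log M_{p_\tau}(\tau)\le m(\tau)+C\tau^{4/5}\ell(\tau).
\]
\end{lemma}

\begin{proof}
We use again $\eps=\tau^{-1/5}$, $s_0=\tau^{4/5}$ and good marks. Let $s_0\le s\le\tau$, and write $p=p_s$ and $Y=Y_{s,\eps}$. Note that $p\le C/\log\tau$.

For a good mark, \eqref{good} gives $Y\le aH(1+\eps/a+2\delta)$. Since $p\le1$,
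\[
Y^pe^{-p\gamma_su}\le e^{\xi_s}\bigl(1+p(\eps/a+2\delta)\bigr).
\]
Here $\E[\eps/a;\,a\ge2\eps]\le C\eps\log\tau$, because $a$ has a bounded density. For any mark, $Y\le C(1+u)T(s)$, so $Y^pe^{-p\gamma_su}\le C$. Bad marks have probability $O(\eps)$, and thus \eqref{xi} yields
\[
2\E[Y^pe^{-p\gamma_su}]\le1+C\eps .
\]
Moreover $Y^pe^{-p\gamma_su}\ge e^{\xi_s}$, and the probability measure $2e^{\xi_s}d\P$ gives mass at least $1/2$ to $\{u\ge c\}$. Hence, for $0\le\Delta\le1$,
\[
2\E\bigl[Y^pe^{-(p\gamma_s+\Delta)u}\bigr]\le1+C\eps-c\Delta .
\]
This is at most $1-\eps$ when $\Delta$ is a suitable constant multiple of $\eps$.

Let $J:=\lfloor\tau^{1/5}\rfloor$ and $r:=\tau/J\ge s_0$. Apply Lemma~\ref{Lfirst} with $\lambda=p\gamma_s+\Delta$, and then \eqref{tri1} for $k=e_1,e_2,e_3$. For $s=r,2r,\dots,Jr$, we obtain
\[
\frac{\log M_{p_s}(s)}{p_s}\le\frac{\log M_{p_s}(s-r)}{p_s}+\gamma_sr+C\ell(\tau)(\eps r+\log\tau).
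\]
The function $p\mapsto p^{-1}\log M_p$ is nondecreasing, and $p_s$ is decreasing. For $s\ge2r$, we may therefore replace $p_s$ by $p_{s-r}$ in the first term on the right. For $s=r$, that term is bounded above, since $p_r\to0$. Now add the $J$ inequalities, and use $\sum_j\gamma_{jr}r\le m(\tau)+\gamma_\tau r$.
\end{proof}

\subsection{Proofs of Theorems \ref{Ttyp}--\ref{Ttail} and of Corollary \ref{Cself}}

\begin{proof}[Proof of Theorem~\ref{Ttyp}]
Lemma~\ref{Lsmall} and Markov's inequality give, for all $x\ge0$,
\begin{equation}\label{upper}
\P\bigl(\log|W(\tau)|>m(\tau)+(C\tau^{4/5}+x)\ell(\tau)\bigr)\le e^{-x/2}.
\end{equation}
This proves the upper half of \eqref{typ}.

For the lower half, apply Proposition~\ref{Prep} with $k=e_1$ and $s'=1$. Let $Z$ be the exponential of the right-hand side of \eqref{big}. Condition on a tree for which the conclusion of Proposition~\ref{Pmany} holds. By Lemma~\ref{Lspread} and \eqref{KR}, the conditional probability that $|\sum_vk^v\cdot W^v|\le\delta_0Z$ is at most $C(\delta_0\tau)^{-1/2}$. Hence $|W(\tau)|>\delta_0Z$ with probability tending to 1, and \eqref{typ} follows.

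If $\eta=0$, then $\ell(s)=\log s$ and $\E^*\zeta=\log(K/c_*)+\E\log a-\gamma_{\mathrm E}$. If $\eta>0$, then $\ell(s)=\eta s+O(1)$ and $\tau=\eta^{-1}\log t+O(1)$. Integrating \eqref{gexp} gives the two explicit formulas.

In both cases $m(\tau)$ is of order $\tau\ell(\tau)$. Thus $\log(1+|W(\tau)|)/m(\tau)\to1$ in probability. By \eqref{upper}, every power of this quotient is uniformly integrable as $\tau\to\infty$, so all its moments converge.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tmom}]
We show by induction on $\lceil p\rceil$ that
\[
\sup_{s\le\tau}M_p(s)\le\exp\bigl((1+o(1))\Lambda_p(\tau)\bigr).
\]
For $p\le1$, this follows from \eqref{tri1} with $s'=0$ and \eqref{top1}. For $p>1$, the induction hypothesis and \eqref{orders} give $M_{p-1}(x)M_1(x)\le\exp(o(\Lambda_p(\tau)))$, uniformly in $x\le\tau$. The claim then follows from \eqref{tri2} and \eqref{top1}.

For the lower bound, apply Proposition~\ref{Prep} with $k=e_1$ and $s'=1$. Condition on the tree and on all $W^v$ except one for which $|k^v|$ is maximal. By Lemma~\ref{Lspread},
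\begin{equation}\label{one}
\P\Bigl(\Bigl|\sum_vk^v\cdot W^v\Bigr|>\delta_0\max_v|k^v|\ \Big|\ \text{tree}\Bigr)\ge\delta_0 .
\end{equation}
Thus $M_p(\tau)\ge\delta_0^{1+p}\E\max_v|k^v|^p$, and \eqref{top2} applies. The explicit asymptotics follow from $\Lambda_p(\tau)=\kappa_p\int_0^tx^q(1+\eta x)^{-1}dx$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Ttail}]
For $0<p'<p$, Theorem~\ref{Tmom} and \eqref{orders} give $\log M_{p'}(\tau)=o(y)$. By Markov's inequality, $\log\P(|W(\tau)|>e^y)\le-(p'+o(1))y$. Let $p'\uparrow p$ to obtain the upper bound.

For the lower bound, fix $\delta>0$, and fix $\eps>0$ with $\P(a\ge2\eps)>0$. Put
\[
n:=\Bigl\lceil\frac{(1+\delta)y}{(1-q)\log t}\Bigr\rceil .
\]
Start at time $\tau$ with $k=e_1$, and follow the first child in each generation. With probability at least $(ct^{-q})^n$, the first $n$ marks on this line satisfy $a\ge2\eps$ and $t^{-q}\le u\le2t^{-q}$. These lifetimes add up to $O(\tau/\log t)$ if $\eta=0$, and to $O(1/\log t)$ if $\eta>0$. Hence $T(s)\ge t/2$ at all the birth times involved. By Lemma~\ref{Lstep}(ii), each step multiplies $|k_1|$ by at least $ct^{1-q}$.

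The next individual on the line survives until time 1 with probability at least $e^{-\tau}$. By \eqref{flow}, its vector then has length at least $(ct^{1-q})^n/(Ct)$, which exceeds $e^y/\delta_0$ for large $\tau$. By \eqref{one},
\[
\P(|W(\tau)|>e^y)\ge\delta_0e^{-\tau}(ct^{-q})^n=\exp\Bigl(-(1+\delta+o(1))\frac{q}{1-q}\,y\Bigr).
\]
Since $q/(1-q)=p$ and $\delta$ is arbitrary, the proof is complete.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{Cself}]
By the first term in \eqref{mild} and by \eqref{flow},
\[
\P\bigl(|W(s)|\le CT(s)\,r_{1/2}(s-1)\bigr)\ge\frac1{2e}>\frac16 .
\]
Hence $r_{1/6}(s)\le CT(s)\,r_{1/2}(s-1)$. For large $s$, both quantiles are positive by Theorem~\ref{Ttyp}, and so
\[
\log\frac{r_{1/2}(s)}{r_{1/6}(s)}\ge\log r_{1/2}(s)-\log r_{1/2}(s-1)-\ell(s)-C .
\]
Sum this over the large integers $s\le n$. By Theorem~\ref{Ttyp}, $\log r_{1/2}(n)\sim m(n)\sim c_*\sum_{s\le n}\ell(s)$. The right-hand sides therefore add up to $(c_*-1+o(1))\sum_{s\le n}\ell(s)$, which proves the first assertion.

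If $W(\tau)/r(\tau)$ converged to a law without an atom at 0, then $r_{1/2}/r_{1/6}$ would stay bounded, contradicting the first assertion.
\end{proof}

\end{document}
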